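# The Kaad–Senior triple in higher rank and the compact resolvent of quantum Dolbeault–Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaad and Senior constructed a twisted spectral triple on $SU_q(2)$, the quantum circle bundle over the Podleś sphere. We extend their theorem to the quantum circle bundle over every irreducible quantum flag manifold, including those of types $E_6$ and $E_7$. The triple is Lipschitz regular, has spectral dimension $1/2$, and has a meromorphic zeta function. The main step is a uniform two-sided estimate for all eigenvalues. It also proves the conjecture that the Dolbeault–Dirac operator of every irreducible quantum flag manifold has compact resolvent.

## 1. Introduction

Kaad and Senior [KS] built a Dirac operator $D$ on $SU_q(2)$ from the quantized enveloping algebra. They proved that $D$ and $|D|$ have bounded twisted commutators with the coordinate algebra. They also proved that the spectral dimension relative to a semifinite trace is $1/2$, and that the zeta function is meromorphic. Their spectral results rest on the rank-one identity $D^2=C_q\Delta^2$.

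**Previous results.** The later papers [Ka1, Ma1, KK] develop the index theory, integration theory and metric geometry of this example, all on $SU_q(2)$. Kaad [Ka2] lifts a given spectral triple from the base of a quantum circle bundle to the total space, using an undeformed vertical operator. He applies this to the odd quantum spheres and leaves the bundles over quantum Grassmannians open.

In general the necessary spectral information is missing already on the base. Krähmer [Kr] and Krähmer–Tucker-Simmons [KT] constructed Dolbeault–Dirac operators on all irreducible quantum flag manifolds. To my knowledge, compactness of the resolvent has been proved only for:

- the Podleś sphere [DS] and the quantum projective spaces [DD, Ma2, DOS1];
- the flag manifold of type $B_2=C_2$ [Ma3, DOW].

For quadrics it is known on $0$-forms [Di], and the general statement is recorded there as a conjecture. Spectral gaps for operators twisted by line bundles are proved in [DOS2]. The operators of [NT] are different ones: they have the classical spectrum.

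**What is new.** Theorem A proves all the above statements of [KS] for the circle bundle over every irreducible quantum flag manifold. The Kaad–Senior triple is the case $\mathfrak g=\mathfrak{sl}_2$. Theorem B proves the compact resolvent conjecture, with the exact order of growth of the eigenvalues. Both theorems hold for every positive $q\ne1$ and every invariant inner product on the spinor fibre. I do not address the question in [KS] about homological dimension.

**Method.** We never compute $D^2$. By the argument of Casselman and Osborne [CO], a central element minus its Levi component is null-homotopic on the Koszul complex; compare also [HP]. We construct a filtration that controls operator norms. A suitably rescaled central element has degree four in this filtration, while its homotopy has degree three. The difference of one degree gives an elliptic estimate.

## 2. Construction and results

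### 2.1. Notation

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_i$, highest root $\theta$, Weyl vector $\rho$, Weyl group $W$ with longest element $w_0$, weight lattice $P$ and dominant weights $P^+$. Long roots have squared length $2$.

Fix a *cominuscule* node $s$, meaning that $\alpha_s$ has coefficient $1$ in $\theta$. Let $\omega$ be its fundamental weight, $\mathfrak l$ the Levi subalgebra obtained by deleting $s$, and $\mathfrak k=[\mathfrak l,\mathfrak l]$. Then $(\mathfrak g,\mathfrak l)$ is a symmetric pair, and the longest element of $W_{\mathfrak l}$ sends $\alpha_s$ to $\theta$. For a root $\beta$, the coefficient of $\alpha_s$ in $\beta$ is $(\beta,\omega)\in\{0,\pm1\}$. Let $d$ be the number of roots with $(\beta,\omega)=1$. It is the complex dimension of the flag manifold.

Fix $q>0$ with $q\neq1$. For $\lambda\in P^+$ and $n\in\mathbb Z$ put
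$$Q=\max(q,q^{-1}),\quad \ell(\lambda)=(\lambda,\theta),\quad b_n=\max(1,q^n),\quad R=R(\lambda,n)=Q^{\ell(\lambda)/2}q^{n/2}.$$
The letters $c,C$ denote positive constants independent of $\lambda$ and $n$.

We use $U=U_q(\mathfrak g)$ with the conventions of [Ja, KT]. Its generators are $E_i,F_i,K_\mu$ ($\mu\in P$). With $K_i=K_{\alpha_i}$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$,
$$K_\mu E_iK_{-\mu}=q^{(\mu,\alpha_i)}E_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\quad E_i^*=K_iF_i,\quad K_\mu^*=K_\mu .$$
The coproduct $a\mapsto a_{(1)}\otimes a_{(2)}$ sends $E_i$ to $E_i\otimes1+K_i\otimes E_i$ and $F_i$ to $F_i\otimes K_i^{-1}+1\otimes F_i$. Put $\operatorname{ad}(a)x=a_{(1)}xS(a_{(2)})$, where $S$ is the antipode. The triangular decomposition is $U=U^+\otimes U^0\otimes U^-$. We abbreviate $E=E_s$ and $K=K_s$.

Let $U_{\mathfrak k}$ be generated by $E_i,F_i,K_i^{\pm1}$ for $i\ne s$, and let $U_{\mathfrak l}=U_{\mathfrak k}U^0$. Both are Hopf $*$-subalgebras. Let $\chi_n$ be the character of $U_{\mathfrak l}$ of weight $n\omega$. It is the counit on $U_{\mathfrak k}$, and $\chi_n(K)=q^n$.

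Let $V_\lambda$ be the irreducible $*$-representation of $U$ of highest weight $\lambda$. It has the classical character. Since $\pm\alpha_s\in W\theta$,
$$|(\mu,\alpha_s)|\le\ell(\lambda)\quad\text{for every weight $\mu$ of }V_\lambda. \tag{2.1}$$

### 2.2. The Koszul complex

Put $\mathfrak u=\operatorname{ad}(U_{\mathfrak k})E\subset U^+$. Let $\mathcal S=\bigoplus_a\mathcal S_a$ be the graded subalgebra generated by $\mathcal S_1=\mathfrak u$.

**Fact 1** ([Zw]; [KT, §3]). *The $U_{\mathfrak l}$-module $\mathfrak u$ has a basis $X_1,\dots,X_d$ whose weights are the roots $\beta$ with $(\beta,\omega)=1$. The algebra $\mathcal S$ is quadratic and Koszul, and the ordered monomials in the $X_a$ form a basis of it.*

In [KT] this is stated for $q>1$. The anti-isomorphism $\tau:U_{1/q}(\mathfrak g)\to U_q(\mathfrak g)$ fixing the generators satisfies $\tau(\operatorname{ad}(a)x)=\operatorname{ad}(S^{-1}\tau a)\tau(x)$. It therefore preserves $\mathfrak u$, which gives the case $q<1$.

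Let $\mathcal R$ be the kernel of the multiplication $\mathfrak u\otimes\mathfrak u\to\mathcal S$. Define
$$\Lambda^0=\mathbb C,\qquad\Lambda^1=\mathfrak u,\qquad\Lambda^k=\bigcap_j\mathfrak u^{\otimes j}\otimes\mathcal R\otimes\mathfrak u^{\otimes(k-2-j)},\qquad \Lambda=\bigoplus_k\Lambda^k .$$
For a left $\mathcal S$-module $V$, the Koszul differential on $\Lambda\otimes V$ is the restriction of
$$\eth(x_1\otimes\dots\otimes x_k\otimes v)=x_1\otimes\dots\otimes x_{k-1}\otimes x_kv .$$
Thus $\eth=\sum_a\iota_a\otimes X_a\in\operatorname{End}(\Lambda)\otimes\mathfrak u$ for suitable maps $\iota_a$, and $\eth^2=0$. By Fact 1, $\dim\Lambda=2^d$ and the complex $\Lambda\otimes\mathcal S$ is exact in degrees $k\geq1$.

For $a\in U_{\mathfrak l}$ and $x\in\mathfrak u$ we have
$$ax=(\operatorname{ad}(a_{(1)})x)\,a_{(2)},\qquad xa=a_{(2)}\operatorname{ad}(S^{-1}a_{(1)})x. \tag{2.2}$$
Let $\widehat a\in\operatorname{End}(\Lambda)\otimes U$ be the image of the coproduct of $a$. The first identity shows that $\eth$ commutes with every $\widehat a$.

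Fix any inner product making $\Lambda$ a $*$-representation of $U_{\mathfrak l}$. The $\Lambda^k$ are orthogonal because $K_\omega$ acts on $\Lambda^k$ by $q^k$. Put
$$D_H=\eth+\eth^*,\qquad\gamma|_{\Lambda^k}=(-1)^k .$$
The operators $\eth,\eth^*,\gamma$ preserve
$$M_{\lambda,n}=\{\psi\in\Lambda\otimes V_\lambda:\ \widehat a\psi=\chi_n(a)\psi\text{ for all }a\in U_{\mathfrak l}\}.$$

### 2.3. The triple

Let $\mathcal O=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ be the coordinate algebra of the simply connected compact quantum group. Give it the inner product $h(f^*g)$, where $h$ is the Haar state. The action $(X\triangleright f)(X')=f(X'X)$ makes $\mathcal O$ a $U$-module algebra and a $*$-representation of $U$. Left multiplication by elements of $\mathcal O$ is bounded.

The *quantum circle bundle* is the $*$-algebra of invariants
$$\mathcal A=\mathcal O^{U_{\mathfrak k}}=\bigoplus_{n\in\mathbb Z}\mathcal A_n,$$
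where $U_{\mathfrak l}$ acts on $\mathcal A_n$ by $\chi_n$. Its base $\mathcal A_0$ is the irreducible quantum flag manifold. The algebras $\mathcal A$ deform the spaces
$$\frac{SU(N)}{SU(k)\times SU(N-k)},\quad\frac{SO(N)}{SO(N-2)},\quad\frac{Sp(N)}{SU(N)},\quad\frac{Spin(2N)}{SU(N)},\quad\frac{E_6}{Spin(10)},\quad\frac{E_7}{E_6}.$$
The automorphism $\sigma(x)=K\triangleright x$ satisfies $\sigma(x^*)=\sigma^{-1}(x)^*$. Write $[T,x]_\sigma=Tx-\sigma(x)T$.

Let $\mathcal H$ be the completion of $\mathcal E=(\Lambda\otimes\mathcal O)^{U_{\mathfrak k}}$. Left multiplication by $\mathcal A$ commutes with $U_{\mathfrak k}$, so $\mathcal A$ acts on $\mathcal H$. The Peter–Weyl decomposition gives orthogonal sums
$$\mathcal H=\bigoplus_n\mathcal H_n,\qquad\mathcal H_n=\bigoplus_\lambda\mathcal H_{\lambda,n},\qquad\mathcal H_{\lambda,n}\cong M_{\lambda,n}\otimes\mathbb C^{\dim V_\lambda}.$$
Let $\Delta$ act on $\mathcal H_n$ by $q^{(n-1)/2}$, and define
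$$D=D_H+\gamma\,\frac{\Delta^2-1}{q-q^{-1}}.$$
Both $D$ and $D_H$ are direct sums of Hermitian matrices on the spaces $\mathcal H_{\lambda,n}$. They are therefore essentially selfadjoint on $\mathcal E$, and we use the same symbols for their closures.

The closures are affiliated with the von Neumann algebra $\mathcal M$ of bounded operators preserving every $\mathcal H_n$. As in [KS], we give $\mathcal M$ the trace
$$\Psi(T)=\sum_nq^{(n-1)/2}\operatorname{Tr}(T|_{\mathcal H_n}).$$

**The rank-one case.** Take $\mathfrak g=\mathfrak{sl}_2$, so that $\mathcal A=\mathcal O(SU_q(2))$. In terms of the generators of [KS] we have $K=k^2$ and $E=ek$. Declare $1$ and $q^{1/2}E$ orthonormal in $\Lambda$. Then
$$\Delta=\begin{pmatrix}q^{-1/2}k&0\\0&q^{1/2}k\end{pmatrix},\qquad D=\begin{pmatrix}\frac{q^{-1}k^2-1}{q-q^{-1}}&q^{1/2}ek\\ q^{-1/2}fk&\frac{1-qk^2}{q-q^{-1}}\end{pmatrix}.$$
These are exactly the operators of [KS], and $\sigma$ and $\Psi$ are their twist and trace.

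### 2.4. Results

**Theorem A.** *For every cominuscule pair $(\mathfrak g,s)$, every positive $q\neq1$ and every invariant inner product on $\Lambda$, the following hold.*

1. *The operators $[D,x]_\sigma$ and $[|D|,x]_\sigma$ are bounded for all $x\in\mathcal A$.*
2. *$D$ has a bounded inverse, and for all $\lambda$ and $n$,*
$$c\,R(\lambda,n)\le|D|\le C\,R(\lambda,n)\quad\text{on }\mathcal H_{\lambda,n}.$$
3. *For $z>0$, $\Psi(|D|^{-z})$ is finite if and only if $z>1/2$. In particular $(i+D)^{-1}\in\mathcal L^1(\mathcal M,\Psi)$.*
4. *The function $\zeta(z)=\Psi(|D|^{-z})$ extends meromorphically to $\mathbb C$. Its poles lie in $\frac1{N}\big(\mathbb Z+\frac{2\pi i}{\log q}\mathbb Z\big)$ for some integer $N\geq 1$. The pole at $1/2$ has order exactly $d+1$.*

Let $D_{H,n}$ be the restriction of $D_H$ to $\mathcal H_n$. Up to left–right conventions, $D_{H,0}$ is the Dolbeault–Dirac operator of [KT], and the $D_{H,n}$ are its twists by line bundles.

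The mirror convention places $\Lambda$ on the right and lets $x\in\mathfrak u$ act by $S^{-1}(x)$. It is covered as well. Indeed, $S^{-1}\tau$ is a $*$-isomorphism that reverses the coproduct and carries our complex for $1/q$ to the mirror complex for $q$.

**Theorem B.** *Under the same hypotheses, $(\mathcal A_0,\mathcal H_n,D_{H,n},\gamma)$ is an even spectral triple for every $n\in\mathbb Z$. In particular, $D_{H,n}$ has compact resolvent. Moreover:*

1. *There is a constant $e_0$ such that $cR\le|D_H|\le CR$ on $\mathcal H_{\lambda,n}$ whenever $\ell(\lambda)\geq|n|+e_0$.*
2. *For fixed $n$, the number of eigenvalues of $|D_{H,n}|$ below $t$ is $\asymp(\log t)^{2d}$ as $t\to\infty$.*
3. *With zero eigenvalues omitted, $\operatorname{Tr}|D_{H,n}|^{-z}$ converges for $\operatorname{Re}z>0$ and extends meromorphically to $\mathbb C$.*

## 3. Commutators

**Lemma 3.1.** *$\dim M_{\lambda,n}\le2^d$.*

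*Proof.* This dimension is determined by characters. It therefore equals the classical number $\dim\operatorname{Hom}_{\mathfrak l}(V_\lambda,\Lambda^*\otimes\mathbb C_{n\omega})$. Since $(\mathfrak g,\mathfrak l)$ is symmetric, the Iwasawa decomposition gives a Borel subalgebra $\mathfrak b'$ with $\mathfrak g=\mathfrak l+\mathfrak b'$. Hence the classical module $V_\lambda$ is generated over $\mathfrak l$ by a single $\mathfrak b'$-eigenvector. A homomorphism is determined by its value on this vector. ∎

*Proof of Theorem A(1).* Let $x\in\mathcal A$. As operators on $\mathcal O$,
$$Ex-\sigma(x)E=E\triangleright x .$$
Apply $T\mapsto a_{(1)}TS(a_{(2)})$ with $a\in U_{\mathfrak k}$. Since $x$ and $\sigma(x)$ commute with $U_{\mathfrak k}$, we obtain $Xx-\sigma(x)X=X\triangleright x$ for all $X\in\mathfrak u$. Thus on $\mathcal E$,
$$[\eth,x]_\sigma=\sum_a\iota_a\otimes(X_a\triangleright x),\qquad[\eth^*,x]_\sigma=-\big([\eth,\sigma(x)^*]_\sigma\big)^*,\qquad[\Delta^2-1,x]_\sigma=\sigma(x)-x .$$
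So $[D,x]_\sigma$ is bounded.

For $|D|$ we may assume $x\in\mathcal A_k$. Let $B$ be the finite set of weights of $U\triangleright x$. Then
$$x\mathcal H_{\lambda,n}\subset\bigoplus_{\nu\in B}\mathcal H_{\lambda+\nu,n+k}.$$
Split each $\mathcal H_{\lambda,n}$ into eigenspaces of $D$. By Lemma 3.1 there are at most $2^d$ of them. If $\Pi,\Pi'$ are projections onto two such eigenspaces, with eigenvalues $t,t'$, then
$$\|\Pi'[|D|,x]_\sigma\Pi\|=\big||t'|-q^k|t|\big|\,\|\Pi'x\Pi\|\le|t'-q^kt|\,\|\Pi'x\Pi\|\le\|[D,x]_\sigma\|.$$
Each row and each column of this block matrix has at most $2^d|B|$ nonzero entries. The Schur test shows that $[|D|,x]_\sigma$ is bounded on $\mathcal E$. Since $\mathcal E$ is a core, $x$ preserves $\operatorname{Dom}D$ and both bounds hold there. ∎

## 4. A filtered homotopy

Give degree $0$ to the elements of $U_{\mathfrak k}$ and degree $1$ to each of
$$E,\qquad E^*,\qquad K.$$
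Let $\mathcal F_m\subset U$ be the span of products of these elements of total degree at most $m$, with $\mathcal F_{-1}=0$. The element $K^{-1}$ is not allowed as a factor. We have $\mathcal F_a\mathcal F_b\subset\mathcal F_{a+b}$, $\mathcal F_m^*=\mathcal F_m$ and $\mathfrak u\subset\mathcal F_1$.

**Lemma 4.1.**

1. *Every $Z\in U$ of weight zero has a unique component $Z^0\in U_{\mathfrak l}$ with $Z-Z^0\in\mathfrak uU$. If $Z\in\mathcal F_m$, then $Z^0\in\sum_{j=0}^mU_{\mathfrak k}K^j$ and $Z-Z^0\in\mathfrak u\mathcal F_{m-1}$.*
2. *Let $k\geq1$. Every cycle in $\Lambda^k\otimes U$ is a boundary. Every cycle in $\Lambda^k\otimes\mathcal F_m$ is the boundary of an element of $\Lambda^{k+1}\otimes\mathcal F_{m-1}$.*

*Proof.* The space $\mathcal S\,U_{\mathfrak k}^+$ contains $1$ and is stable under left multiplication by every $E_i$, by (2.2). So it equals $U^+$. Comparing characters, using Fact 1 and the PBW theorem, gives $U^+=\mathcal S\otimes U^+_{\mathfrak k}$. Hence
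$$U=\mathcal S\otimes\mathcal N,\qquad\mathcal N=U_{\mathfrak k}^+U^0U^- .$$

Let $U^-_{(b)}$ be spanned by the monomials in the $F_i$ containing $F_s$ exactly $b$ times. Put
$$\mathcal N_m=\sum_{j,b\geq0,\ j+b\le m}U_{\mathfrak k}^+U_{\mathfrak k}^0K^{j+b}U^-_{(b)}\subset\mathcal N .$$
We claim that
$$\mathcal F_m=\bigoplus_{a=0}^m\mathcal S_a\otimes\mathcal N_{m-a}. \tag{4.1}$$
The inclusion $\supset$ follows from $E^*=KF_s$.

For the converse, reorder a word so that the letters $E_i$ stand on the left, and the letters $E^*$ and $F_i$ ($i\neq s$) stand on the right. This uses commutations up to scalars, relations within $U_{\mathfrak k}$, and
$$E^*E=q^2EE^*-\frac{K^2-1}{q-q^{-1}}.$$
None of these increases the degree. Finally, a monomial in $U^+$ containing $E$ exactly $a$ times lies in $\mathcal S_aU^+_{\mathfrak k}$. This proves (4.1).

For (1), let $Z^0$ be the component of $Z$ in $\mathcal S_0\otimes\mathcal N$. It has weight zero, so it contains no $F_s$. The assertions now follow from $U=\mathcal N\oplus\mathfrak uU$ and (4.1).

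For (2), note that $\eth$ acts only on the first two factors of $\Lambda\otimes\mathcal S\otimes\mathcal N$, and raises the degree in $\mathcal S$ by one. So each component of a cycle is again a cycle. Koszul exactness gives the first assertion. It also shows that a cycle in $\Lambda^k\otimes\mathcal S_a\otimes\mathcal N_{m-a}$ is the boundary of an element of $\Lambda^{k+1}\otimes\mathcal S_{a-1}\otimes\mathcal N_{m-a}$. This space lies in $\Lambda^{k+1}\otimes\mathcal F_{m-1}$. ∎

We next recall the central elements of Drinfeld and Reshetikhin [Dr]. They were used for Dolbeault–Dirac operators in [Ma3].

Let $Y$ be a finite-dimensional $*$-representation of $U$ with an orthonormal basis $y_j$ of weights $\nu_j\in P$. The universal $R$-matrix gives the following statement; the map below is the inverse of the isomorphism in [Ja, Theorem 7.3].

**Fact 2.** *There are elements $r_{ij}\in K_{\nu_i}U^+_{\nu_j-\nu_i}$, with $r_{ij}=\delta_{ij}K_{\nu_i}$ when $\nu_i=\nu_j$, such that*
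$$\check R:Y\otimes V_\lambda\to V_\lambda\otimes Y,\qquad y_j\otimes v\mapsto\sum_ir_{ij}v\otimes y_i$$
*is $U$-linear for every $\lambda$.*

Define
$$Z_Y=\sum_{i,j}q^{2(\rho,\nu_j)}r_{ij}^*r_{ij},\qquad \operatorname{ch}_Y(\mu)=\sum_jq^{2(\nu_j,\mu)}.$$
On $V_\lambda$, the element $Z_Y$ acts as the partial quantum trace $(\operatorname{Tr}\otimes\mathrm{id})((K_{2\rho}\otimes1)\check R^*\check R)$, which is $U$-linear. The modules $V_\lambda$ separate the points of $U$, so $Z_Y$ is central. Evaluation on a highest weight vector gives
$$Z_Y|_{V_\lambda}=\operatorname{ch}_Y(\lambda+\rho). \tag{4.2}$$

**Lemma 4.2.** *For the adjoint module $Y=V_\theta$, we have $K^2Z_Y\in\mathcal F_4$ and $q^{2n}\operatorname{ch}_Y(\lambda+\rho)\geq R(\lambda,n)^4$.*

*Proof.* Each $\nu_i$ is a root or zero. Hence $KK_{\nu_i}\in K^{1+(\nu_i,\omega)}U_{\mathfrak k}^0$, and the exponent is nonnegative. Therefore $Kr_{ij}$ has degree at most
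$$1+(\nu_i,\omega)+(\nu_j-\nu_i,\omega)=1+(\nu_j,\omega)\le2 .$$
The $r_{ij}$ are weight vectors, so $K^2Z_Y$ is a linear combination of the elements $(Kr_{ij})^*(Kr_{ij})\in\mathcal F_4$.

Both $\theta$ and $-\theta$ are weights of $Y$. Hence $\operatorname{ch}_Y(\lambda+\rho)\geq Q^{2\ell(\lambda)}$, which is the second assertion. ∎

**Proposition 4.3.** *Put $T_Y=1\otimes Z_Y-\widehat{Z_Y^0}$.*

1. *For every $Y$ there is $H\in\operatorname{End}(\Lambda)\otimes U$ with $T_Y=\eth H+H\eth$.*
2. *For $Y=V_\theta$ there is $H\in\operatorname{End}(\Lambda)\otimes\mathcal F_3$ with $\widehat{K^2}\,T_Y=\eth H+H\eth$.*

*Proof.* We prove (2). The proof of (1) is the same with the filtration omitted.

Identify $\operatorname{End}(\Lambda)\otimes U$ with the endomorphisms of the free right $U$-module $\Lambda\otimes U$. Then $T=\widehat{K^2}T_Y$ preserves each $\Lambda^k\otimes U$ and commutes with $\eth$.

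By Lemmas 4.1 and 4.2,
$$K^2Z_Y^0=(K^2Z_Y)^0\in\sum_{j=0}^4U_{\mathfrak k}K^j. \tag{4.3}$$
The space on the right is a subcoalgebra contained in $\mathcal F_4$. It follows that $T\in\operatorname{End}(\Lambda)\otimes\mathcal F_4$.

We construct $H_k\in\operatorname{Hom}(\Lambda^k,\Lambda^{k+1})\otimes\mathcal F_3$ such that $T=\eth H_k+H_{k-1}\eth$ in degree $k$, starting from $H_{-1}=0$. In degree zero,
$$T(1\otimes1)=K^2Z_Y-(K^2Z_Y)^0\in\mathfrak u\mathcal F_3=\eth(\Lambda^1\otimes\mathcal F_3).$$
A choice of preimage defines $H_0$.

Let $k\geq1$ and let $\xi$ run through a basis of $\Lambda^k$. The element $y=(T-H_{k-1}\eth)(\xi\otimes1)$ lies in $\Lambda^k\otimes\mathcal F_4$. It is a cycle, because
$$\eth y=(T-\eth H_{k-1})\eth(\xi\otimes1)=H_{k-2}\eth^2(\xi\otimes1)=0 .$$
By Lemma 4.1(2), $y=\eth y'$ with $y'\in\Lambda^{k+1}\otimes\mathcal F_3$. Set $H_k(\xi\otimes1)=y'$. Then $H=\sum_kH_k$ has the required properties. ∎

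## 5. The spectral estimate

**Lemma 5.1.** *If $M_{\lambda,n}\neq0$, then $|n|\le\ell(\lambda)+C$ and $b_n\le CR$. For every $T\in\operatorname{End}(\Lambda)\otimes\mathcal F_m$ there is a constant $C_T$ such that*
$$\|T\psi\|\le C_TR(\lambda,n)^m\|\psi\|\qquad\text{for all }\lambda,\ n\text{ and }\psi\in M_{\lambda,n}.$$

*Proof.* Let $V_\lambda(n,r)$ be the sum of all $U_{\mathfrak l}$-submodules of $V_\lambda$ whose weights all lie within distance $r$ of $n\omega$.

For $\psi\in M_{\lambda,n}$ and $a\in U_{\mathfrak l}$ we have $(1\otimes a)\psi=\chi_n(a_{(2)})(S(a_{(1)})\otimes1)\psi$. So the $V_\lambda$-components of $\psi$ span a $U_{\mathfrak l}$-submodule, with weights in $n\omega-\operatorname{wt}(\Lambda)$. Thus
$$M_{\lambda,n}\subset\Lambda\otimes V_\lambda(n,r_0)$$
for a fixed $r_0$.

In the rest of the proof constants may depend on $r$. Suppose $V_\lambda(n,r)\ne0$. Then (2.1) gives $|n|\le\ell(\lambda)+C$, and hence
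$$b_n=Q^{|n|/2}q^{n/2}\le CR .$$
We now estimate each generator on $V_\lambda(n,r)$.

A fixed element of $U_{\mathfrak k}$ preserves this space and has norm at most $C$ on it. This is because only finitely many irreducible $*$-representations of $U_{\mathfrak k}$ can occur for a given $r$. The element $K$ also preserves the space, with norm at most $Cq^n\le C'R$.

By (2.2), $U_{\mathfrak l}\mathfrak u=\mathfrak uU_{\mathfrak l}$. Taking adjoints gives the same identity for $\{x^*:x\in\mathfrak u\}$. Therefore $E$ and $E^*$ map $V_\lambda(n,r)$ into $V_\lambda(n,r+2)$. To bound their norms, use the $\mathfrak{sl}_2$ Casimir
$$\Omega=F_sE+\frac{qK+q^{-1}K^{-1}}{(q-q^{-1})^2}=EF_s+\frac{q^{-1}K+qK^{-1}}{(q-q^{-1})^2}.$$
On an $\mathfrak{sl}_2$-summand of highest weight $j$ it equals $(q^{j+1}+q^{-j-1})/(q-q^{-1})^2$. By (2.1), $\Omega\le CQ^{\ell(\lambda)}$ on $V_\lambda$. Also $E^*E\le K\Omega$ and $EE^*\le q^{-2}K\Omega$. So for $v\in V_\lambda(n,r)$,
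$$\|Ev\|^2+\|E^*v\|^2\le CQ^{\ell(\lambda)}q^n\|v\|^2=CR^2\|v\|^2 .$$

Apply these bounds successively to the letters of a word. Words of degree less than $m$ are covered because $R\geq c\,b_n\geq c$. ∎

**Proposition 5.2.** *For all $\lambda$, $n$ and $\psi\in M_{\lambda,n}$,*
$$cR\|\psi\|\le\|D_H\psi\|+b_n\|\psi\|\le CR\|\psi\| .$$

*Proof.* The upper bound follows from Lemma 5.1.

For the lower bound take $Y=V_\theta$, and let $H$ be as in Proposition 4.3(2). The operator $\widehat{K^2}T_Y$ acts on $M_{\lambda,n}$ by the scalar
$$t=q^{2n}\operatorname{ch}_Y(\lambda+\rho)-\chi_n(K^2Z_Y^0).$$
By (4.3) and Lemma 5.1, the second term has modulus at most $Cb_n^4\le C'R^3b_n$. Lemma 4.2 therefore gives
$$|t|\geq R^4-C'R^3b_n.$$

Both $\psi$ and $\eth\psi$ lie in $M_{\lambda,n}$, so Lemma 5.1 applies to $H\psi$ and to $H\eth\psi$. Hence
$$|t|\,\|\psi\|^2=\big|\langle\eth^*\psi,H\psi\rangle+\langle\psi,H\eth\psi\rangle\big|\le CR^3\|\psi\|\big(\|\eth^*\psi\|+\|\eth\psi\|\big).$$
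Since $\eth^2=0$, we have $\|D_H\psi\|^2=\|\eth\psi\|^2+\|\eth^*\psi\|^2$. Combine the two inequalities and divide by $R^3\|\psi\|$. ∎

**Lemma 5.3.** *If $D_H$ has a nonzero kernel on $M_{\lambda,n}$, then $\lambda+\rho\in W(n\omega-\rho)$. In particular $D_{H,1}$ is injective.*

*Proof.* We first show that
$$\chi_n(Z_Y^0)=\operatorname{ch}_Y(n\omega-\rho). \tag{5.1}$$
For $n\le0$, let $v$ be a unit lowest weight vector of the irreducible module with lowest weight $n\omega$. The algebra $U_{\mathfrak l}$ acts on $v$ by $\chi_n$, and $v$ is orthogonal to the image of $\mathfrak u$. So $\chi_n(Z_Y^0)=\langle v,Z_Yv\rangle$. Now (4.2) and the $W$-invariance of $\operatorname{ch}_Y$ give (5.1) for $n\le0$. Both sides are finite linear combinations of real exponentials in $n$, so (5.1) holds for all $n$.

Suppose $D_H\psi=0$ with $0\ne\psi\in M_{\lambda,n}$. Then $\eth\psi=\eth^*\psi=0$, and Proposition 4.3(1) gives $\langle\psi,T_Y\psi\rangle=0$. Thus $\operatorname{ch}_Y(\lambda+\rho)=\operatorname{ch}_Y(n\omega-\rho)$ for all $Y$. Characters separate $W$-orbits in $\operatorname{Hom}(P,\mathbb C^\times)$, which proves the first assertion.

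For $n=1$ the weight $\omega-\rho$ is orthogonal to $\alpha_s$, whereas $\lambda+\rho$ is regular. ∎

*Proof of Theorem B, except for the meromorphic continuation.* We have $R/b_n=Q^{(\ell(\lambda)-|n|)/2}$. When $\ell(\lambda)-|n|$ is large, the term $b_n\|\psi\|$ in Proposition 5.2 can be absorbed. This proves (1).

Only finitely many $\lambda\in P^+$ have $\ell(\lambda)$ below a given bound, so $D_{H,n}$ has compact resolvent. Its commutators with $\mathcal A_0$ are bounded by Section 3, since $\sigma$ is trivial on $\mathcal A_0$. The grading $\gamma$ commutes with $\mathcal A_0$ and anticommutes with $D_H$.

The numbers $\dim\mathcal H_{\lambda,n}$ are the dimensions of the isotypic components in the sections of a homogeneous vector bundle on the classical flag manifold. That manifold has real dimension $2d$. The classical Casimir acts on these sections as an operator of Laplace type, with eigenvalues $(\lambda,\lambda+2\rho)\asymp\ell(\lambda)^2$. Weyl's law gives
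$$\sum_{\ell(\lambda)\le T}\dim\mathcal H_{\lambda,n}\asymp T^{2d}\qquad(T\to\infty).$$
Together with (1), this proves (2) and the convergence in (3). ∎

*Proof of Theorem A(2).* Put $v_n=(q^{n-1}-1)/(q-q^{-1})$. Since $\gamma$ anticommutes with $D_H$,
$$D^2=D_H^2+v_n^2\quad\text{on }\mathcal H_n. \tag{5.2}$$
For $n\neq1$ we have $|v_n|\asymp b_n$, so the estimate follows from Proposition 5.2.

For $n=1$ we have $D=D_H$. Theorem B(1) gives the estimate for all but finitely many $\lambda$, and Lemma 5.3 gives it for the remaining ones.

Finally $R\geq c$ on every nonzero block, so $D^{-1}$ is bounded. ∎

## 6. Summability

Let $\lambda_n$ be the dominant weight conjugate to $n\omega$. Then $\ell(\lambda_n)=|n|$. For a pair with $M_{\lambda,n}\ne0$, put $e=\ell(\lambda)-|n|$. By Lemma 5.1 the integer $e$ is bounded below, and $R=Q^{e/2}b_n$.

**Lemma 6.1.** *If $M_{\lambda,n}\neq0$, then $\|\lambda-\lambda_n\|\le C(1+|e|)$.*

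*Proof.* We use only that $V_\lambda$ has a weight within distance $r_0$ of $n\omega$. Replacing $(\lambda,n)$ by $(-w_0\lambda,-n)$ if necessary, assume $n\geq0$. Then $\beta=\lambda-n\omega$ satisfies
$$(\beta,\omega)\geq-C,\qquad(\beta,\theta)=e,\qquad(\beta,\alpha_i)\geq0\quad(i\ne s).$$
The weight $\omega$ is a combination of the simple roots with strictly positive coefficients. Applying the longest element of $W_{\mathfrak l}$, which fixes $\omega$, gives
$$\omega=a_0\theta-\sum_{i\neq s}a_i\alpha_i\qquad\text{with }a_0,a_i>0.$$
Thus $\sum_{i\ne s}a_i(\beta,\alpha_i)\le a_0e+C$. So the pairings of $\beta$ with the basis $\{\theta\}\cup\{\alpha_i\}_{i\ne s}$ are all $O(1+|e|)$. ∎

*Proof of Theorem A(3).* For $n\ne0$, exactly $d$ positive roots pair nontrivially with $\lambda_n$. Weyl's dimension formula and Lemmas 3.1 and 6.1 give
$$\sum_{\ell(\lambda)=|n|+e}\dim\mathcal H_{\lambda,n}\le C(1+|n|)^d(1+|e|)^C .$$

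Conversely, $V_{\lambda_n}$ has a highest or lowest weight vector of weight $n\omega$, and $U_{\mathfrak l}$ acts on it by $\chi_n$. Hence $M_{\lambda_n,n}\neq0$ and $\dim\mathcal H_{\lambda_n,n}\geq c(1+|n|)^d$.

Now use Theorem A(2) and sum over $e$. Uniformly for $z$ in compact subsets of $(0,\infty)$,
$$\Psi(|D|^{-z})\asymp\sum_{n\in\mathbb Z}(1+|n|)^dq^{n/2}b_n^{-z}=\sum_{j\geq0}(1+j)^dQ^{-j/2}+\sum_{j\geq1}(1+j)^dQ^{-j(z-1/2)} .$$
This is finite exactly when $z>1/2$. ∎

The same comparison shows that
$$\zeta(z)\asymp(z-\tfrac12)^{-d-1}\qquad(z\downarrow\tfrac12). \tag{6.1}$$

## 7. Meromorphic continuation

We have no formula for individual eigenvalues. Instead we show that their power sums are piecewise exponential polynomials in $(\lambda,n)$.

Fix $p=Q^{-1/N_1}$, where $N_1$ is a positive even integer with $N_1(P,P)\subset\mathbb Z$. A *Presburger set* is a subset of $\mathbb Z^k$ defined by a Boolean combination of integer linear inequalities and congruences. A *Presburger function* is one whose graph is such a set. Call a function *constructible* if it lies in the complex algebra generated by the functions $f$ and $p^f$, with $f$ an integer-valued Presburger function.

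**Fact 3** ([CGH, §2.1], building on work of Denef, Cluckers and Loeser).

1. *Summing a constructible function over the fibres of a coordinate projection of a Presburger set gives a constructible function, provided the fibres are finite.*
2. *Given finitely many constructible functions on a Presburger set, the set is a finite disjoint union of images of injective affine maps from orthants $\mathbb N^r$, on each of which the functions are* exponential polynomials. *These are finite sums of terms $c_{\alpha,a}m^\alpha p^{a\cdot m}$ with $\alpha\in\mathbb N^r$ and $a\in\mathbb Z^r$.*
3. *In a bounded exponential polynomial on $\mathbb N^r$, every nonzero term has $a_i\geq0$ for all $i$, and has $\alpha_i=0$ whenever $a_i=0$.*

These follow, respectively, from Theorem 2.1.6, from Theorem 2.1.9 with the piecewise linearity of Presburger functions, and from Lemma 2.1.8 of [CGH]. Complex coefficients are obtained by linearity in (1) and (2), and by taking real and imaginary parts in (3).

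**Lemma 7.1.** *For every $j\geq0$, the functions $\operatorname{Tr}(D_H^{2j}|_{M_{\lambda,n}})$ and $\operatorname{Tr}(D^{2j}|_{M_{\lambda,n}})$ are constructible on $P^+\times\mathbb Z$.*

*Proof.* For $X\in U$ of weight zero, let $t_X(\lambda,\mu)$ be the trace of $X$ on the $\mu$-weight space of $V_\lambda$. We first show that $t_X$ is constructible on $P^+\times P$.

It suffices to treat $X=xyK_\nu$ with $x\in U_\beta^+$ and $y\in U^-_{-\beta}$. The factor $K_\nu$ contributes $q^{(\nu,\mu)}$, so we may omit it. We use induction on the height of $\beta$.

For $\beta=0$ the trace is a multiple of a weight multiplicity. Kostant's partition function is constructible by Fact 3(1), so Kostant's multiplicity formula settles this case.

For $\beta\neq0$, cyclicity of the trace gives $t_{xy}(\lambda,\mu)=t_{yx}(\lambda,\mu-\beta)$. Iterating,
$$t_{xy}(\lambda,\mu)=\sum_{k\geq1}t_{yx-xy}(\lambda,\mu-k\beta).$$
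The sum may be restricted to the finite range $(\mu-k\beta,\rho)\geq-(\lambda,\rho)$, which is a Presburger condition. Moreover
$$yx-xy\in\sum_{\beta'<\beta}U^+_{\beta'}U^-_{-\beta'}U^0.$$
Induction and Fact 3(1) show that $t_{xy}$ is constructible.

Now let $T=D_H^{2j}\in\operatorname{End}(\Lambda)\otimes U$. Its diagonal entries in a weight basis of $\Lambda$ have weight zero. Hence its trace $t(\lambda,\mu)$ on the $\mu$-weight space of $\Lambda\otimes V_\lambda$ is constructible. Since $T$ commutes with $U_{\mathfrak l}$, the Weyl character formula for $\mathfrak l$ gives
$$\operatorname{Tr}(T|_{M_{\lambda,n}})=\sum_{w\in W_{\mathfrak l}}\det(w)\,t(\lambda,n\omega+\rho-w\rho).$$
This proves the assertion for $D_H$. The assertion for $D$ follows from (5.2). ∎

*Proof of Theorem A(4).* For $\operatorname{Re}z>1/2$,
$$\zeta(z)=\sum_{\lambda,n}q^{(n-1)/2}R^{-z}\,\dim V_\lambda\;\operatorname{Tr}\big((D^2/R^2)^{-z/2}|_{M_{\lambda,n}}\big). \tag{7.1}$$
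By Theorem A(2), all eigenvalues of $D^2/R^2$ lie in one compact interval $I\subset(0,\infty)$.

*Step 1: reduction to cells.* By Lemmas 3.1 and 7.1, the power sums
$$s_j=\operatorname{Tr}\big((D^2/R^2)^j|_{M_{\lambda,n}}\big),\qquad0\le j\le2^d,$$
are bounded constructible functions. Call the image of an injective affine map $\mathbb N^r\to P^+\times\mathbb Z$ a *cell* if all the $s_j$ are exponential polynomials on it. By Fact 3(2), it suffices to continue the contribution of one cell to (7.1).

We use induction on $r$. For $r=0$ the contribution is entire. For $r>0$ and any $m_0$, the complement of
$$\mathcal C=\{m\in\mathbb N^r:m_i\geq m_0\text{ for all }i\}$$
is a finite disjoint union of translated orthants of smaller dimension. So it suffices to treat $\mathcal C$ for one value of $m_0$, chosen below.

On a cell, $s_0=\dim M_{\lambda,n}$ is constant. Indeed, by Fact 3(3) it has a limit in each variable separately. It is integer-valued, so it is eventually constant in that variable, and an eventually constant exponential polynomial is constant. We may assume $s_0>0$.

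On the cell, $\dim V_\lambda$ is a polynomial in $m$. Up to an entire factor independent of $m$,
$$q^{(n-1)/2}R^{-z}=\prod_ip^{\eta_i(z)m_i},$$
where each $\eta_i$ is an affine function with integer coefficients. The series (7.1) converges for real $z>1/2$, and its other factors are bounded below by a positive constant for each such $z$. Hence $\operatorname{Re}\eta_i(z)>0$ for $\operatorname{Re}z>1/2$. In particular, any constant $\eta_i$ is positive. Therefore
$$\mathcal Z=\{z:\ p^{\eta_i(z)+b}=1\text{ for some $i$ and some }b\in\mathbb N\}$$
is contained in a lattice of the form stated in the theorem.

*Step 2: expansion of the trace.* Let $f_m(t)$ be the characteristic polynomial of $D^2/R^2$ on $M_{\lambda,n}$. By Newton's identities, its coefficients are bounded exponential polynomials. Fact 3(3) gives
$$f_m=f_\infty+\sum_{k=1}^J\phi_k(m)g_k,\qquad\phi_k(m)=m^{\alpha^{(k)}}p^{a^{(k)}\cdot m}.$$
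Here $f_\infty$ and the $g_k$ are fixed polynomials, and $a^{(k)}\in\mathbb N^r\setminus\{0\}$. There is a constant $L$ with $\alpha_i^{(k)}\le La_i^{(k)}$ for all $i,k$.

The monic polynomial $f_\infty$ is the limit of $f_m$ as all $m_i\to\infty$, so its roots lie in $I$. Fix a contour around $I$ in the right half-plane and put
$$G(z,y)=\frac1{2\pi i}\oint t^{-z/2}\,\frac{f_\infty'(t)+\sum_ky_kg_k'(t)}{f_\infty(t)+\sum_ky_kg_k(t)}\,dt .$$
For some $0<\varepsilon<1$, this is holomorphic on $\mathbb C\times\{y:\max_k|y_k|<3\varepsilon\}$. By Cauchy's estimates,
$$G(z,y)=\sum_{\kappa\in\mathbb N^J}G_\kappa(z)y^\kappa,\qquad|G_\kappa(z)|\le C(2\varepsilon)^{-|\kappa|}, \tag{7.2}$$
where the $G_\kappa$ are entire and the bound is locally uniform in $z$.

Choose $m_0\geq1$ such that $j^Lp^{j/2}\le\varepsilon$ for all $j\geq m_0$. On $\mathcal C$ we then have $0\le\phi_k(m)\le\varepsilon$. By the residue theorem, the trace in (7.1) equals $G(z,\phi(m))$.

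*Step 3: summation.* Expand $\dim V_\lambda$ into monomials $m^\beta$. For $\operatorname{Re}z>1/2$, absolute convergence lets us write the contribution of one monomial as
$$\sum_\kappa G_\kappa(z)\prod_{i=1}^r\Big(\sum_{j\geq m_0}j^{\beta_i+A_i}p^{(\eta_i(z)+B_i)j}\Big), \tag{7.3}$$
where $A=\sum_k\kappa_k\alpha^{(k)}$ and $B=\sum_k\kappa_ka^{(k)}$. These satisfy $A_i\le LB_i$ and $\sum_iB_i\geq|\kappa|$. Each inner sum is a rational function of $p^{\eta_i(z)}$, and so is meromorphic in $z$ with poles in $\mathcal Z$.

Fix a closed disc in $\mathbb C$. Choose $B_*$ such that $\operatorname{Re}\eta_i+B_*/2\geq1$ on the disc for all $i$. By the choice of $m_0$,
$$j^{A_i}p^{B_ij}\le\varepsilon^{B_i}p^{B_ij/2}\qquad(j\geq m_0).$$
If $B_i\geq B_*$, the $i$-th inner sum is therefore holomorphic on the disc and bounded by $C\varepsilon^{B_i}$.

If $B_i<B_*$, there are only finitely many possible pairs $(A_i,B_i)$. One nonzero polynomial $u(z)$ clears the poles in the disc of all the corresponding sums. After multiplication by $u$, every inner sum is bounded on the disc by $C\varepsilon^{B_i}$, with $C$ independent of $\kappa$.

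By (7.2), the $\kappa$-th term of (7.3), multiplied by $u(z)^r$, is holomorphic on the disc and bounded by $C2^{-|\kappa|}$. The series thus converges uniformly after this multiplication. So (7.3) is meromorphic on the disc, with poles in $\mathcal Z$.

The disc was arbitrary, so $\zeta$ is meromorphic on $\mathbb C$. Only finitely many cells occur, so a single lattice contains all the poles. By (6.1), the pole at $1/2$ has order $d+1$. ∎

*End of the proof of Theorem B.* Fix $n$. The finitely many $\lambda$ with $\ell(\lambda)<|n|+e_0$ contribute an entire function to $\operatorname{Tr}|D_{H,n}|^{-z}$. On the remaining Presburger set, the eigenvalues of $D_H^2/R^2$ lie in a compact subinterval of $(0,\infty)$, by Theorem B(1). Their power sums are constructible by Lemma 7.1. Steps 1–3 now apply with $D_H$ in place of $D$ and with initial half-plane $\operatorname{Re}z>0$. ∎
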